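# Self-organized criticality of Sneppen's interface model in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that Sneppen's model of an interface driven through a random medium tunes itself to the threshold $f_c$ of Lipschitz percolation, in every dimension. As the volume diverges, the stationary pinning forces become independent and uniform on $[f_c,1]$. Avalanches at a level $f<f_c$ have stretched exponential tails, uniformly in the volume. Their mean size diverges at $f_c$ and is exponentially large above it. The main tool is a localization theorem for nested sequences of avalanches, which we call *cascades*.

## I. Introduction

A slowly driven interface in a disordered medium, such as a wetting front in paper, advances in bursts. In 1992 Sneppen [1] proposed a lattice model for this motion which has no parameter to tune. Along with invasion percolation and the Bak and Sneppen evolution model, it became a standard example of self-organized criticality [2].

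Let $\mathbb T_N=(\mathbb Z/N\mathbb Z)^d$, with $d\ge1$ and $N\ge3$, and write $|x-y|$ for the graph distance. Each *site* $z\in\mathbb T_N\times\mathbb Z$ carries a *pinning force* $\eta(z)$. The forces are independent and uniform on $[0,1]$. A *surface* is an integer valued function $h$ with $|h(x)-h(y)|\le|x-y|$.

The interface at time $t$ is a surface $h_t$, with $h_0\equiv0$, and it feels the forces $\eta_t(x)=\eta(x,h_t(x))$. Step $t$ selects the column $x_t$ with the smallest force, $\lambda_t=\min_x\eta_t(x)$. It raises that column by one, and then raises other columns just enough to restore the slope constraint:
$$h_{t+1}(y)=\max\{h_t(y),\ h_t(x_t)+1-|y-x_t|\}.$$
No column moves by more than one in a step. We say that step $t$ *covers* the sites $(y,h_{t+1}(y))$ of the columns which move. Every site of positive height is covered exactly once.

Below we identify the large volume limit of the stationary forces, and show that the avalanches of the model have a sharp phase transition at the same threshold.

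### A. Previous results

Sneppen [1] observed numerically, for $d=1$, that the interface has the roughness of a critical directed percolation path. Tang and Leschhorn [3, 4] and Olami, Procaccia and Zeitak [5] explained this by a picture in which the interface moves, through nested avalanches, from one critical path to the next.

In that picture the stationary forces have a step density, with the step at $f_c\approx0.461$. This requires the fraction of columns with a force below $f_c$ to vanish at *typical* times, which is stated as an expectation in Section II of [4]. Section III of [4] conjectures that avalanches at a level $f<f_c$ are cut off at a size which does not depend on the volume and diverges at $f_c$. The scaling theory of Paczuski, Maslov and Bak [2] rests on these properties, in general dimension. We know of no proof of them, even for $d=1$.

The static problem behind the model has been studied rigorously under the name of Lipschitz percolation. Dirr, Dondl, Grimmett, Holroyd and Scheutzow [6] showed that its critical point is nontrivial. Grimmett and Holroyd [7] proved that the height of the lowest open surface has exponential tails throughout the supercritical phase. They also identified the critical point for $d=1$ with that of an oriented percolation model. Bodineau and Teixeira [8] gave a criterion for positive velocity under a constant driving force. Beekenkamp [9] proved an exponential cone estimate for the related orthant model, beyond a threshold defined by containment in a cone. None of these papers treats extremal dynamics.

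### B. Relation to the Bak and Sneppen model

For invasion percolation, the corresponding program goes back to Chayes, Chayes and Newman [10]. For the Bak and Sneppen model [11], Meester and Znamenski [12] reduced it to the equality of certain avalanche thresholds, and Hénard [13] recently completed it on $\mathbb Z^d$.

In the latter model a step renews a fixed neighborhood of the minimum. Avalanches are then independent copies of one another, up to translation, and can be studied one at a time. In Sneppen's model, the law of an avalanche depends on the shape left by all the earlier ones. This dependence matters: an imposed tilt is predicted to shift the threshold [14]. One must therefore rule out that the interface builds steep slopes of its own, at some scale between $1$ and $N$. This is the main difficulty below. From [12] we take the device of *locking thresholds*, which converts information on avalanches into information on forces.

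### C. Model and results

Call a site *$f$-weak* if $\eta(z)\le f$. Call a surface $h$ *$f$-pinned* if none of the sites $(x,h(x))$ is $f$-weak. Thus $h_t$ is $f$-pinned exactly when $\lambda_t>f$. These notions also make sense with $\mathbb Z^d$ in place of $\mathbb T_N$, and we set
$$f_c=\sup\{f:\ \mathbb P(\text{there is an $f$-pinned surface over }\mathbb Z^d)>0\}.$$
Then $f_c=1-p_L$, where $p_L\in(0,1)$ is the critical point of Lipschitz percolation on $\mathbb Z^{d+1}$; see Remark II.7.

#### 1. Stationary regime and avalanches

Let $0\le f<1$. An *$f$-avalanche* is a block of steps $\{s,\dots,s'-1\}$, where $s<s'$ are consecutive elements of $\{t:\lambda_t>f\}$. Its *size* is the number of sites it covers, which is at least its number of steps. Its *seed* is the site $(x_s,h_s(x_s)+1)$.

The *density* of a set of sites is the limit, as $k\to\infty$, of the proportion of $\mathbb T_N\times\{1,\dots,k\}$ which it occupies. The following lemma is proved in Appendix A.

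**Lemma I.1.** *Fix $N$ and $f\in[0,1)$.*

*(a) The Markov chain $(h_t-h_t(0),\eta_t)$ has a unique stationary law $\pi_N$. Time averages of bounded measurable functions converge almost surely to their $\pi_N$-averages.*

*(b) Almost surely, the empirical law of the sizes of the first $k$ $f$-avalanches converges to a deterministic law, that of a random variable $S_{N,f}$. Their empirical mean converges to $\chi_N(f):=\mathbb ES_{N,f}<\infty$.*

*(c) Almost surely, the seeds of the $f$-avalanches have density $1/\chi_N(f)$. The sites covered by $f$-avalanches of size at least $n$ have density $\mathbb E[S_{N,f};S_{N,f}\ge n]/\chi_N(f)$.*

#### 2. Main results

Set $\beta=1/(10(d+1))$. Throughout, $c$ and $C$ denote positive constants which may change from line to line and never depend on $N$.

**• Avalanches.**

**Theorem I.2.** *Let $d\ge1$.*

*(a) If $0\le f<f_c$, then $\mathbb P(S_{N,f}\ge n)\le C\exp(-cn^\beta)$ for all $N$ and $n$. In particular, $\sup_N\chi_N(f)<\infty$.*

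*(b) If $0\le f\le f_c$, then $\liminf_{N\to\infty}\chi_N(f)\ge1/(f_c-f)$. In particular, $\chi_N(f_c)\to\infty$.*

*(c) If $f_c<f<1$, then $\exp(cN^d)\le\chi_N(f)\le\exp(CN^d)$ for all large $N$.*

**• Stationary forces.**

**Theorem I.3.** *Let $d\ge1$.*

*(a) Fix $k$, and for each $N$ choose any $k$ distinct columns. Under $\pi_N$, the joint law of their forces converges in total variation, as $N\to\infty$, to the uniform law on $[f_c,1]^k$.*

*(b) If $f<f_c$, then for all $N$ and $n$,*
$$\pi_N(\text{at least $n$ columns have force at most }f)\le C\exp(-cn^\beta).$$

**• Approach from the flat interface.**

**Theorem I.4.** *Suppose that $t_N/(N^d\log N)\to\infty$ and $t_N\le\exp(N^{1/11})$. Then the convergence in Theorem I.3(a) also holds for the forces at time $t_N$.*

**Remark I.5.** Theorem I.3(a) with $k=1$ shows that the mean fraction of columns with a force below $f_c$ vanishes, as expected in [4]. Part (b) says more: below any smaller level, the *number* of such columns is tight.

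**Remark I.6.** The $0$-avalanches are the single steps, so $\pi_N(\lambda>f)=\chi_N(0)/\chi_N(f)$, where $\lambda$ is the smallest force. By Theorem I.2 and (11) below, every limit law of $\lambda$ has a bounded density, and the right end of its support is exactly $f_c$.

**Remark I.7.** We do not determine the critical exponents predicted in [2, 4], and we prove nothing about roughness. The value of $\beta$ is not optimized.

## II. Localization theorem for cascades

This section concerns the medium alone. The base graph is $\mathbb Z^d$ or $\mathbb T_N$. For a site $z=(x,a)$ we write $x(z)=x$, $a(z)=a$ and $z+k\mathbf e=(x,a+k)$. We set
$$\|z-z'\|=|x(z)-x(z')|+|a(z)-a(z')|.$$
*Layer $a$* is the set of sites of height $a$.

### A. Paths and fronts

We use the dual paths of [6]. An *$f$-path* may make three kinds of moves from a site $(x,a)$:

- a *rise* to $(x,a+1)$, allowed only if $(x,a)$ is $f$-weak;
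- a *slide* to $(y,a-1)$, where $y$ is a neighbor of $x$;
- a *drop* to $(x,a-1)$.

The *length* of a path is its number of rises and slides. We write $u\to_fz$ if an $f$-path leads from $u$ to $z$, and set $H_f^u(y)=\sup\{a:u\to_f(y,a)\}$. Slides alone give
$$H_f^u(y)\ge a(u)-|x(u)-y|.\tag{1}$$
An $f$-path which starts on or below an $f$-pinned surface stays on or below it. Conversely, if $H_f^u$ is finite, then it is an $f$-pinned surface.

Fix $u$ and $f$. Let $\phi_t(y)$ be the largest height reached in column $y$ by $f$-paths from $u$ of length at most $t$, or $-\infty$ if there is none. Then
$$\phi_{t+1}(y)=\max\Big\{\phi_t(y)+\mathbf 1[\eta(y,\phi_t(y))\le f],\ \max_{|x-y|=1}\phi_t(x)-1\Big\}.$$
Define the *fronts* $U_0=\{u\}$ and $U_t=\{(y,\phi_t(y)):\phi_t(y)>\phi_{t-1}(y)\}$, and put
$$D_t=U_t\cup\{(y,a):a>\phi_t(y)\}.$$

A site $(y,\phi_t(y))$ outside $U_t$ has already entered the recursion and contributes nothing new. So the passage from $t$ to $t+1$ only examines which sites of $U_t$ are $f$-weak. Each site of $U_{t+1}$ is reached from $U_t$ by one rise or slide, and $D_{t+1}\subset D_t\setminus U_t$. It follows that, given $\mathcal F_t=\sigma(\phi_0,\dots,\phi_t)$, the forces in $D_t$ are independent and uniform.

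It also follows that every site of $U_t$ is the end of a *geodesic*, meaning an $f$-path $z_0,\dots,z_t$ without drops and with $z_i\in U_i$. Its sites are distinct. For $i<j$, the site $z_j$ belongs to the $(j-i)$-th front of $z_i$, since otherwise $u$ would reach $z_j$ sooner, or would reach a higher site of that column by time $j$.

### B. Cascades

Fix $0\le f_0<f^*<f_c$, and define
$$f_j=f^*-\frac{f^*-f_0}{j+1},\qquad\varepsilon_j=f_{j+1}-f_j=\frac{f^*-f_0}{(j+1)(j+2)}.$$

**Definition II.1.** A *cascade at the site $z$* is an infinite sequence of sites $u_0,u_1,\dots$ such that, for every $j\ge0$,
$$u_j\to_{f_j}z,\qquad u_j-\mathbf e\not\to_{f_j}z,\qquad u_{j+1}\to_{f_{j+1}}u_j.$$

In the application, $u_j$ is the seed of the $f_j$-avalanche which covers $z$.

### C. Localization theorem

Call a site $z$, in column $y$, *$r$-regular* if
$$|H_g^u(y)-\mathbb EH_g^u(y)|\le(\|u-z\|\vee2^jr)^{2/3}\tag{2}$$
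for all $j\ge0$, both $g\in\{f_j,f_{j+1}\}$, and all sites $u$.

**Theorem II.2.** *There are $r_0,c,C$, depending only on $d,f_0,f^*$, such that the following holds over every torus $\mathbb T_N$, for all $r\ge r_0$.*

*(a) $\mathbb P(z\text{ is not $r$-regular})\le C\exp(-cr^{1/10})$.*

*(b) If $z$ is $r$-regular, then every cascade at $z$ satisfies $\|u_0-z\|<r$.*

The proof sets two effects against each other. Raising $f$ lifts $H_f^u(y)$ in proportion to the distance from $u$ to $y$, while lowering $u$ by one unit changes it by much less. As a result, if $u_j$ is far from $z$, then $u_{j+1}$ must be twice as far. This cannot go on forever on a torus.

#### 1. Comparison of two levels

The next lemma trades an increase of $f$ for an upward drift. It is in the spirit of Durrett's proof that the edge speed of oriented percolation is strictly monotone [15]. Our paths are not oriented, and the fronts take over the role of time slices.

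**Lemma II.3.** *Let $0\le f<g\le1$ and $0<\kappa\le g-f$. Let $U_t$ be the fronts of $u$ at level $f$. Let $B_t$ be the partial sums of a sequence of independent Bernoulli$(\kappa)$ variables, independent of the forces. For every set $T$ of sites and every $n$,*
$$\mathbb P\big((U_t+B_t\mathbf e)\cap T\ne\emptyset\text{ for some }t\le n\big)\le\mathbb P(\text{a $g$-path of length at most $2n$ leads from $u$ to }T).$$

*Proof.* Consider pairs $(D,U)$ of sets of sites such that $U\subset D$ is finite and $D+\mathbf e\subset D\setminus U$. All vertical shifts of $(D_t,U_t)$ are such pairs.

Let $E_k(D,U)$ be the event that some $g$-path of length at most $k$ leads from $U$ to $T$ and rises only from sites of $D$. Define $E'_k(D,U)$ in the same way, with the further requirement that rises from sites of $U$ use $f$-weak sites. Let $W_k$ and $W'_k$ be the probabilities of these events. We claim that
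$$W_{k+1}(D,U)\ge(1-\kappa)W'_k(D,U)+\kappa W'_k(D+\mathbf e,U+\mathbf e).\tag{3}$$

Let $\mathcal G$ be generated by the forces in $D\setminus U$ and the indicators $\mathbf 1[\eta(z)\le f]$, $z\in U$. The events $A_0=E'_k(D,U)$ and $A_1=E'_k(D+\mathbf e,U+\mathbf e)$ both belong to $\mathcal G$, and $A_0\subset E_{k+1}(D,U)$.

On $A_1$, choose $z\in U$ in a $\mathcal G$-measurable way so that a path realizing $A_1$ starts at $z+\mathbf e$. Given $\mathcal G$, the site $z$ is $g$-weak with probability at least $(g-f)/(1-f)\ge\kappa$, and in that case $E_{k+1}(D,U)$ occurs. Hence $W_{k+1}(D,U)\ge\mathbb P(A_0)+\kappa\,\mathbb P(A_1\setminus A_0)$, which gives (3).

Next, each site of $U_{t+1}$ is reached from $U_t$ by an $f$-path consisting of one move, and $D_{t+1}\subset D_t\setminus U_t$. Therefore
$$W'_{k+1}(D_t,U_t)\ge\mathbb E[W_k(D_{t+1},U_{t+1})\mid\mathcal F_t].\tag{4}$$
The same holds after shifting both pairs vertically by a common amount, since this is equivalent to shifting $T$.

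By (3) and (4), the process $M_t=W_{2(n-t)}(D_t+B_t\mathbf e,U_t+B_t\mathbf e)$, $0\le t\le n$, is a nonnegative supermartingale. It equals $1$ whenever $U_t+B_t\mathbf e$ meets $T$. The probability that this happens is thus at most $M_0$, which proves the lemma. ∎

Suppose that $H_f^u(y)$ is almost surely finite. The site $(y,H_f^u(y))$ belongs to a front $U_t$ with $t\ge|x(u)-y|$. Apply the lemma with $T=\{(y,a):a\ge k\}$ and $\kappa=g-f$, and let $n\to\infty$. We find that $H_g^u(y)$ stochastically dominates $H_f^u(y)+B_{|x(u)-y|}$. Consequently,
$$\mathbb EH_g^u(y)\ge\mathbb EH_f^u(y)+(g-f)\,|x(u)-y|.\tag{5}$$

#### 2. Auxiliary results

We want to confine the fronts of $u$ to a descending cone, in the sense that
$$\mathbb P\big(a(z)-a(u)>m-\mu t\text{ for some $t$ and some }z\in U_t\big)\le Ce^{-cm},\qquad m\ge0.\tag{6}$$
Let $q_g(b,K)$ be the probability, over $\mathbb Z^d$, that a $g$-path of length at most $Kb$ leads from $0$ to $b\mathbf e$. The following finite size criterion is proved in Appendix B.

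**Lemma II.4.** *For each $\kappa\in(0,1)$ there are an integer $K\ge1$ and $p_0>0$ with the following property. If $q_g(b,K)\le p_0$ for some integer $b\ge1$, then (6) holds with $\mu=\kappa/4$ at all levels $f\le g-\kappa$. The constants are the same for all these levels, for $\mathbb Z^d$ and for every torus.*

This criterion describes both sides of $f_c$.

**Proposition II.5.** *For each $f^*<f_c$ there is $\mu\in(0,1)$ such that (6) holds, uniformly in $f\le f^*$ and in the base graph.*

*Proof.* Take $g\in(f^*,f_c)$ and $\kappa=g-f^*$. Over $\mathbb Z^d$, the origin lies on a $g$-pinned surface with positive probability. By ergodicity of the vertical shift, almost surely some site $k\mathbf e$ with $k\ge0$ does. So $H_g^0(0)<\infty$ almost surely, and $q_g(b,K)\to0$ as $b\to\infty$. Apply Lemma II.4. ∎

**Proposition II.6.** *Let $f_c<g<1$. For all large $N$, a given site lies on a $g$-pinned surface over $\mathbb T_N$ with probability at most $\exp(-cN^d)$.*

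*Proof.* Let $\kappa=(g-f_c)/3$, and take $K,p_0$ from Lemma II.4. Then $q_{g-\kappa}(b,K)>p_0$ for every $b$. Otherwise (6) would make $H^0_{g-2\kappa}$ a pinned surface over $\mathbb Z^d$, although $g-2\kappa>f_c$.

Let $s$ be a large integer, and put $b=2(d+1)s$ and $w=8(d+1)K$, so that $ws=4Kb$. Call $z$ a *ladder site* if a $g$-path of length at most $Kb$ leads from $z$ to $z+b\mathbf e$. This depends only on the forces within sup-distance $Kb$ of $z$. Tile $\mathbb Z^{d+1}$ by cubes of side $s$, and let $p(s)$ be the probability that a given cube contains no ladder site.

We first show that $p(s)\to0$, using symmetrization as in [16]. The theorem of Friedgut and Kalai [17] concerns an increasing event in $\{0,1\}^n$ which is invariant under a transitive group of permutations of the coordinates. It says that if the event has probability greater than $\varepsilon\in(0,1/2)$ at density $p$, then it has probability greater than $1-\varepsilon$ at density $p+c_1\log(1/(2\varepsilon))/\log n$, where $c_1$ is an absolute constant.

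Take forces which are independent on a box of side $ws$ and extended periodically in all $d+1$ directions. Apply the theorem to the event that a ladder site exists. At level $g-\kappa$ its probability exceeds $p_0$, so at level $g$ its probability tends to $1$. By the Harris inequality, its complement has probability at least $p(s)^{w^{d+1}}$. Here periodicity does not affect $p(s)$, because $s+2Kb\le ws$. Thus $p(s)\to0$. Fix $s$ with $(2w+1)p(s)\le e^{-1}$.

Call a cube $Q$ *good* if $Q-(d+1)s\mathbf e$ contains a ladder site $z$. A $g$-pinned surface $h$ cannot meet a good cube. If it did, the slope constraint would give $a(z)<h(x(z))<a(z)+b$, and the path from $z$ to $z+b\mathbf e$ would cross $h$.

Now extend the forces over $\mathbb T_N$ periodically to $\mathbb Z^d\times\mathbb Z$. Let $k=\lfloor N/(ws)\rfloor$ and $\Gamma=ws\{0,\dots,k-1\}^d$. A pinned surface $h$ with $h(0)=0$ determines the cubes containing $(x,h(x))$, $x\in\Gamma$, and none of them is good. Following a spanning tree of $\Gamma$, we see that there are at most $(2w+1)^{k^d}$ possible families of such cubes. Within a family, the cubes depend on disjoint sets of forces. The probability in question is therefore at most $e^{-k^d}$. ∎

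**Remark II.7.** In [6, 7], $p_L$ is defined through surfaces with positive values, so $1-p_L\le f_c$. For $f<f_c$, Proposition II.5 provides a pinned surface which is bounded above. A vertical reflection and shift then give $f\le1-p_L$. Hence $f_c=1-p_L$.

The last ingredient is proved in Appendix C.

**Lemma II.8.** *Let $f^*<f_c$. For every torus, all $f\le f^*$, all $u$ and $y$, and all $n\ge|x(u)-y|\vee1$,*
$$\mathbb P\big(|H_f^u(y)-\mathbb EH_f^u(y)|>n^{2/3}\big)\le C\exp(-cn^{1/10}).$$

#### 3. Proof of Theorem II.2

Part (a) follows by summing the bound of Lemma II.8 over $u$ and $j$, since at most $(2n+1)^{d+1}$ sites lie within distance $n$ of $z$.

We turn to (b). By Proposition II.5, there is $C_0$ such that $\mathbb EH_f^u(y)\le a(u)+C_0$ for all $f\le f^*$. Since $\varepsilon_j$ decays only polynomially, we can choose $r_0\ge1$ so that
$$C_0+n^{2/3}\le\frac n2\quad\text{and}\quad1+2(2n)^{2/3}\le\frac{\varepsilon_jn}4\qquad\text{for all }j\ge0,\ n\ge2^jr_0.\tag{7}$$
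Let $z$ be an $r$-regular site in column $y$, and let $(u_j)$ be a cascade at $z$. Write $n_j=\|u_j-z\|$ and $L_j=|x(u_j)-y|$. By the definition of a cascade,
$$H_{f_j}^{u_j-\mathbf e}(y)<a(z)\le H_{f_j}^{u_j}(y)\qquad\text{for all }j.\tag{8}$$
We claim that if $n_j\ge2^jr$, then $L_j\ge n_j/2$ and $n_{j+1}\ge2n_j$.

The left side of (8), together with (1), gives $a(u_j)-a(z)\le L_j$. The right side, together with (2) and (7), gives $a(z)-a(u_j)\le C_0+n_j^{2/3}\le n_j/2$. Since $n_j=L_j+|a(u_j)-a(z)|$, we obtain $L_j\ge n_j/2$.

Now put $g=f_{j+1}$. Since $u_{j+1}\to_gu_j$, we have $H_g^{u_{j+1}}(y)\ge H_g^{u_j}(y)$. By (5), and (2) at the two levels $f_j$ and $g$,
$$H_g^{u_j}(y)\ge H_{f_j}^{u_j}(y)+\varepsilon_jL_j-2n_j^{2/3}\ge a(z)+\frac{\varepsilon_jn_j}4.$$
Combining this with the left side of (8) for the index $j+1$, we get
$$H_g^{u_{j+1}}(y)-H_g^{u_{j+1}-\mathbf e}(y)>\frac{\varepsilon_jn_j}4.\tag{9}$$

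On the other hand, $\mathbb EH_g^u(y)-\mathbb EH_g^{u-\mathbf e}(y)=1$ for every fixed $u$, by translation invariance. If $n_{j+1}<2n_j$, then both $u_{j+1}$ and $u_{j+1}-\mathbf e$ lie within distance $2n_j$ of $z$. In that case (2) bounds the left side of (9) by $1+2(2n_j)^{2/3}$, contradicting (7). This proves the claim.

If $n_0\ge r$, the claim gives $L_j\ge2^{j-1}r$ for every $j$. This is impossible, because $L_j\le dN$. ∎

## III. Self-organization of Sneppen's model

We first check that avalanches produce cascades. Let $z$ be covered by an $f$-avalanche with first step $s$ and seed $u$. Then $u-\mathbf e\not\to_fz$, because $u-\mathbf e$ lies on the $f$-pinned surface $h_s$ and $z$ lies above it.

We also have $u\to_fz$, by induction on the steps of the avalanche. Step $s$ covers $u$ and sites reached from $u$ by slides. A later step selects an $f$-weak site. That site is not on $h_s$, so it was covered earlier in the same avalanche. The step then covers sites reached from it by one rise followed by slides.

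Given $f<f_c$, take $f_0=f$ and $f^*=(f+f_c)/2$, and let $\tau=\min\{t:\lambda_t>f^*\}$. A site $z$ covered at or after step $\tau$ is covered by an $f_j$-avalanche for every $j$. Each of these avalanches is contained in the next, so its seed is covered by the next. Their seeds therefore form a cascade at $z$. For $r\ge r_0$, Theorem II.2 yields:

(∗) *Every $r$-regular site covered at or after step $\tau$ is at distance less than $r$ from the seed of its $f$-avalanche.*

### A. Proof of Theorem I.2

(a) Write $S=S_{N,f}$ and $V_r=(2r+1)^{d+1}$. Consider an $f$-avalanche which starts at or after $\tau$ and has size at least $2V_r$. By (∗), at least half of its sites are not $r$-regular. By the ergodic theorem and Theorem II.2(a), the sites which are not $r$-regular have density at most $C\exp(-cr^{1/10})$. Lemma I.1(c) then gives
$$\mathbb E[S;S\ge2V_r]\le2C\exp(-cr^{1/10})\,\chi_N(f),\qquad r\ge r_0.$$
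Fix $r_1\ge r_0$, independent of $N$, for which the factor in front of $\chi_N(f)$ is at most $1/2$. Then $\chi_N(f)\le2V_{r_1}+\chi_N(f)/2$. Since $\chi_N(f)$ is finite, $\chi_N(f)\le4V_{r_1}$. Substituting this back, we obtain
$$\mathbb E[S;S\ge n]\le C\exp(-cn^\beta),\tag{10}$$
which implies (a).

(c) If $u$ is the seed of an $f$-avalanche, then $u-\mathbf e$ lies on an $f$-pinned surface. Proposition II.6 and the ergodic theorem give $1/\chi_N(f)\le\exp(-cN^d)$.

Conversely, the interface can only pass a layer by selecting one of its sites. If the layer has no $f$-weak site, that selection starts an $f$-avalanche. Thus $1/\chi_N(f)\ge N^{-d}(1-f)^{N^d}$.

(b) Let $f<g<1$. The seed $u$ of an $f$-avalanche either satisfies $f<\eta(u-\mathbf e)\le g$, or is also the seed of a $g$-avalanche. Taking densities,
$$\frac1{\chi_N(f)}\le g-f+\frac1{\chi_N(g)}.\tag{11}$$
For $g>f_c$, the last term vanishes as $N\to\infty$, by (c). Now let $g\downarrow f_c$. ∎

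### B. Proof of Theorem I.3

Following [12], define the *locking thresholds* by $\ell_0\equiv0$ and
$$\ell_{t+1}(x)=\begin{cases}0&\text{if column $x$ moves in step }t,\\ \ell_t(x)\vee\lambda_t&\text{otherwise.}\end{cases}$$
The history $(x_s,\lambda_s)_{s<t}$ determines $h_t$ and $\ell_t$. Given the history, the forces $\eta_t(x)$ are independent and uniform on the intervals $[\ell_t(x),1]$. This follows by induction. Revealing the position and value of the minimum only conditions each other force to exceed that value, and the columns which move receive forces not yet examined.

The uniform laws on $[\ell,1]$ and $[f_c,1]$ are within total variation distance $|\ell-f_c|/(1-f_c)$. By translation invariance, the law of any $k$ of the forces at time $t$ is therefore within $k\Delta_t/(1-f_c)$ of the uniform law on $[f_c,1]^k$, where $\Delta_t=\mathbb E|\ell_t(0)-f_c|$.

Fix $0\le f<f_c<g<1$, and let $X_t$ be the number of columns with $\ell_t(x)\le f$. For every $n$,
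$$\Delta_t\le g-f+\frac n{N^d}+\mathbb P(X_t\ge n)+\mathbb P(\max_x\ell_t(x)>g).\tag{12}$$

Suppose that step $t-1$ belongs to an $f$-avalanche with first step $s$. A column which does not move during steps $s,\dots,t-1$ has $\ell_t(x)\ge\lambda_s>f$. So $X_t$ is at most the size of that avalanche. The number of steps of an avalanche lies between $1$ and its size. Hence, by Lemma I.1(b) and (10), almost surely
$$\limsup_{T\to\infty}\frac1T\,\#\{t<T:X_t\ge n\}\le\mathbb E[S_{N,f};S_{N,f}\ge n]\le C\exp(-cn^\beta).\tag{13}$$
Since $\eta_t\ge\ell_t$, this proves (b), by Lemma I.1(a).

If $\ell_t(x)>g$, then the site $(x,h_t(x))$ was on the interface at some time $s$ with $\lambda_s>g$. So it lies on a $g$-pinned surface. Before time $T$, the interface stays in layers $0,\dots,T-1$. A site stays on the interface for at most $(2dN+1)N^d$ values of $t$, because meanwhile all heights remain within $dN$ of its own. By Proposition II.6, for large $N$,
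$$\frac1T\sum_{t<T}\mathbb P(\max_x\ell_t(x)>g)\le(2dN+1)N^{2d}\exp(-cN^d).\tag{14}$$

Average (12) over $t<T$, and use (13), Fatou's lemma and (14). Let $T\to\infty$, then $N\to\infty$, then $n\to\infty$, and finally $f,g\to f_c$. The time average of $\Delta_t$ tends to $0$. Part (a) follows, because $\pi_N$ is the limit of the time averaged laws. ∎

### C. Proof of Theorem I.4

We use (12) at $t=t_N$. Every site covered before step $\tau$ is reached from layer $0$ by an $f^*$-path. By Proposition II.5 and a union bound, with probability tending to $1$ no such path exceeds height $C\log N$. On that event, $\tau\le CN^d\log N<t_N$.

Let $r=N^{19/20}$, and note that $19/200>1/11$. By Theorem II.2(a) and Proposition II.6, with probability tending to $1$ all sites of layers $0,\dots,t_N$ are $r$-regular and none lies on a $g$-pinned surface. On these events, $\max_x\ell_{t_N}(x)\le g$, and (∗) gives $X_{t_N}\le(2r+1)^d=o(N^d)$. Thus $\limsup_N\Delta_{t_N}\le g-f$, and we let $f,g\to f_c$. ∎

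## Appendix A: Proof of Lemma I.1

The process is Markov because the forces above the interface have not been examined. Start it from any state, breaking ties by a fixed rule, and fix $\theta\in(f,1)$. Call $a>\max h_0+dN$ a *gate* if all forces in layer $a$ exceed $\theta$ and all forces in the $dN$ layers below it are at most $\theta$. Disjoint blocks of $dN+1$ layers give independent trials. So gates exist, and the gaps between them have exponential tails.

Let $a$ be a gate, and consider the first time a site of layer $a$ is selected. All heights then lie in $[a-dN,a]$, and all forces on the interface exceed $\theta$. So the interface is flat at height $a$, and an $f$-avalanche starts.

The forces in layer $a$ are independent and uniform on $[\theta,1]$. Together with the unexamined forces above, they determine the next gate and the future evolution. The stretches of the evolution between successive gates are thus independent and identically distributed.

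A stretch between gates $a<a'$ consists of whole $f$-avalanches and covers exactly the layers $a+1,\dots,a'$. In particular, its duration and the number of sites it covers have finite means. All the limits in the lemma now follow from the law of large numbers, as ratios of expectations over one stretch.

The limit of the time averages is a probability measure which does not depend on the initial state. It is stationary, since it is a setwise Cesàro limit of the laws of the chain. Starting the chain from any stationary law proves uniqueness. ∎

## Appendix B: Proof of Lemma II.4

Put $\mu=\kappa/4$, $\delta=\mu/2$, $A=\lceil8(d+1)/\delta\rceil$ and $K=2A+4d$. Choose $p_0>0$ with $(2A+1)^{d+1}p_0^{\delta/8}\le e^{-1}$. Suppose that $q_g(b,K)\le p_0$, and let $M=Ab$. We first show, by a block argument of the kind used by Kesten in first passage percolation [18], that
$$\mathbb P(\text{a $g$-path from $0$ of length at most $t$ reaches height at least }\delta t)\le e^{-t/M},\qquad t\ge M.\tag{B1}$$

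Start with the base $\mathbb Z^d$, and tile $\mathbb Z^{d+1}$ by the cubes $Q_v=v+[0,b)^{d+1}$, $v\in b\mathbb Z^{d+1}$. Call a pair $(v,v')$ *steep* if $a(v')-a(v)\ge(2d+2)b$.

Every site of $Q_v$ is reached from $v+(d+1)b\mathbf e$ by a path of slides and drops of length at most $db$. In the same way, every site of $Q_{v'}$ reaches $v'-db\mathbf e$. Suppose that the pair is steep and that a $g$-path of length at most $M$ leads from $Q_v$ to $Q_{v'}$. Then a fixed translate of the following event occurs: a $g$-path of length at most $(A+2d)b$ leads from $0$ to $(x,b)$, where $x=x(v')-x(v)$.

Let $p$ be the probability of this event. By symmetry, such a path leads from $(x,b)$ to $(0,2b)$ with the same probability. The Harris inequality gives $p^2\le q_g(b,K)$. So a given steep pair is joined by a path of length at most $M$ with probability at most $p_0^{1/2}$.

On the event in (B1), there is a geodesic with at most $t$ moves which ends at height at least $\delta t$. Cut it into $J=\lceil t/M\rceil$ pieces of at most $M$ moves, some possibly empty, and record the cubes containing their ends. There are at most $(2A+1)^{(d+1)J}$ possible records.

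The total gain in height is at least $\delta JM/2$. A piece which is not steep gains less than $(2d+2)b\le\delta M/4$, and any piece gains at most $M$. So at least $\delta J/4$ pieces are steep. Different pieces rise from different sites. By the BK inequality [19], the probability in (B1) is at most
$$(2A+1)^{(d+1)J}p_0^{\delta J/8}\le e^{-J}.$$

For a torus we use the covering argument of [20]. Build the fronts at level $g$, and give each site of $U_{t+1}$ a parent in $U_t$. Lift each site to $\mathbb Z^{d+1}$ by lifting the move from its parent, and read its force at the lift. Distinct sites have distinct lifts, so the fronts have the correct law. Each site of a front is then the end of a geodesic which lifts to a $g$-path with the same length and heights. Hence (B1) holds over every torus as well.

Finally, let $f\le g-\kappa$ and $u=0$. Let $Z_t$ be the largest height in the front $U_t$ at level $f$, or $-\infty$ if the front is empty. Lemma II.3 with $T=\{z:a(z)\ge\mu t\}$, together with (B1), gives
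$$\mathbb P(Z_t\ge-\mu t)\,\mathbb P(B_t\ge2\mu t)\le e^{-2t/M},\qquad 2t\ge M.$$
Since $\mathbb EB_t=4\mu t$, the second factor tends to $1$. So $\mathbb P(Z_t\ge-\mu t)\le Ce^{-ct}$. As $Z_t\le t$, the event in (6) requires $Z_t\ge-\mu t$ for some $t\ge m/2$. Summing over these $t$ proves (6). ∎

## Appendix C: Proof of Lemma II.8

We use a martingale, as Kesten did for passage times [21]. A single force can have a large effect on $H=H_f^u(y)$. We therefore reveal whole layers, from the top down, and bound the increments by a vertical shift. We may assume that $a(u)=0$ and that $n$ is large. Take $\mu$ from Proposition II.5, and put $m=\lceil n^{1/10}\rceil$.

*Truncation.* Along an $f$-path, let $\psi$ be the current height plus $\mu$ times the length so far. Slides and drops decrease $\psi$. Call the path *tame* if $\psi$ never exceeds an earlier value by more than $m$. Let $\tilde H$ be the largest height in column $y$ reached by a tame path from $u$. Then $-n\le\tilde H\le m$, and $\tilde H$ depends only on the layers between $-n-m$ and $m$.

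Suppose that the event in (6) occurs for no starting site within distance $2(n+m)/\mu$ of $u$. Then a geodesic from $u$ to $(y,H)$ has at most $(n+m)/\mu$ moves. Its subpaths are geodesics, so it is tame. Therefore
$$\mathbb P(H\ne\tilde H)\le Cn^{d+1}e^{-cm}.\tag{C1}$$
Moreover, $0\le H-\tilde H\le(H\vee0)+n$, and $H\vee0$ has exponential tails. By the Cauchy–Schwarz inequality, $0\le\mathbb EH-\mathbb E\tilde H\le C$.

*Increments.* Let $\mathcal G_k$ be generated by the forces in layers $k$ and above. Fix $k\le m$. Let $V$ be the set of sites at which tame paths from $u$ first have height at most $k$. Thus $V=\{u\}$ if $k\ge0$, and otherwise $V$ is a nonempty subset of layer $k$. In both cases its heights lie in $[k-m,k]$.

Let $q=\lceil m/\mu\rceil+1$. Let $\Sigma$ consist of the sites of layer $k-1$ whose column is within distance $q$ of a column of $V$. Define:

- $H^+$, the largest height in column $y$ reached by tame paths from $u$ which stay strictly above layer $k$, or $-\infty$ if there is none;
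- $I_p$, for $p\ge0$, the largest height in column $y$ reached by tame paths from $\Sigma-p\mathbf e$ which stay strictly below layer $k-p$.

Both $\Sigma$ and $H^+$ are $\mathcal G_{k+1}$-measurable. With $p=q+2m$, we claim that
$$H^+\vee I_p\le\tilde H\le(H^+\vee I_0)+m+1.\tag{C2}$$

For the upper bound, take an optimal tame path. If it stays above layer $k$, then $\tilde H=H^+$. Otherwise consider its portion from its first site $v$ of height at most $k$, so that $v\in V$.

If this portion stays below layer $k$, we can precede it by drops from $\Sigma$, and so $\tilde H\le I_0$. If not, let $v'$ be its last site of height at least $k$. By tameness, $a(v')\le k+m$, and the length from $v$ to $v'$ is at most $m/\mu$. If $v'$ ends the path, then $(y,k-1)\in\Sigma$, and $\tilde H\le k+m\le I_0+m+1$. Otherwise the site after $v'$ belongs to $\Sigma$, and $\tilde H\le I_0$.

For the lower bound, take a path realizing $I_p$. Its starting site is reached from some $v\in V$ by at most $q$ slides and some drops. This connection loses more than $q+m$ in height, so $\psi$ decreases along it by at least $m$. Concatenate a tame path from $u$ to $v$, this connection, and the path realizing $I_p$. The result is tame, which proves (C2).

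By vertical translation invariance, $I_p+p$ and $I_0$ have the same conditional law given $\mathcal G_k$, and this law depends only on $\Sigma$. So $Y=\mathbb E[H^+\vee I_0\mid\mathcal G_k]$ is $\mathcal G_{k+1}$-measurable, and (C2) gives
$$Y-p\le\mathbb E[\tilde H\mid\mathcal G_k]\le Y+m+1.$$
It follows that $\big|\mathbb E[\tilde H\mid\mathcal G_k]-\mathbb E[\tilde H\mid\mathcal G_{k+1}]\big|\le p+m+1\le Cm$.

*Conclusion.* There are at most $n+2m+1$ nonzero increments. Azuma's inequality gives
$$\mathbb P\big(|\tilde H-\mathbb E\tilde H|>n^{2/3}/2\big)\le2\exp(-cn^{1/3}/m^2)\le2\exp(-cn^{2/15}).$$
Together with (C1) and the bound on $\mathbb EH-\mathbb E\tilde H$, this proves the lemma. ∎
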